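# A short proof that almost every piecewise contraction of the interval is asymptotically periodic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nogueira, Pires and Rosales proved that if $n$ Lipschitz contractions of an interval are glued at $n-1$ breakpoints, then for almost every choice of breakpoints every orbit converges to one of at most $n$ periodic orbits. We give a short, self-contained proof. As the breakpoints range over a cube of side $r$, all the limit sets together have measure $O(r)$. This splits the exceptional parameters into finitely many sets, each filling at most a fixed fraction $\theta<1$ of every cube, and such sets are null. The bound $n$ comes from the connectedness of the interval.

## 1. Introduction

Let $n\ge2$ and
$$\Omega=\{x=(x_1,\dots,x_{n-1}):0<x_1<\dots<x_{n-1}<1\}.$$
For $x\in\Omega$ put $x_0=0$ and $x_n=1$, and call $x_1,\dots,x_{n-1}$ the *breakpoints*. We write $\omega_f(y)$ for the set of subsequential limits of the orbit $(f^t(y))_{t\ge0}$.

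**Theorem** (Nogueira, Pires and Rosales [1, Theorem 1.1]). *Let $\phi_1,\dots,\phi_n:[0,1]\to(0,1)$ be Lipschitz contractions. For Lebesgue almost every $x\in\Omega$, the map $f:[0,1)\to[0,1)$ that equals $\phi_i$ on $[x_{i-1},x_i)$ has at least one and at most $n$ periodic orbits, and $\omega_f(y)$ is a periodic orbit of $f$ for every $y\in[0,1)$.*

The maps $\phi_i$ need not be injective, smooth or piecewise monotone, and their Lipschitz constants may be arbitrarily close to $1$.

### Earlier proofs

The case of injective maps $\phi_i$ with non-overlapping ranges was proved in [2]. The proof of the general case in [1] has four stages.

1. It first treats systems with $\sum_i|D\phi_i|\le\rho<1$. Using the theorem that almost every fibre of a Lipschitz function is finite, it builds a finite invariant "quasi-partition".
2. It reduces Lipschitz constants below $1/2$ to that case, by modifying the maps locally in the parameter.
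3. It reduces the general case to the second by passing to an iterate of $f$. For this it discards the parameters with a *connection*, that is, a composition of the $\phi_i$ sending a breakpoint to a breakpoint.
4. It obtains the bound $n$ by a combinatorial study of the quasi-partition.

The journal article [3] follows the same plan.

Gaivão and Pires [4] gave a different proof of asymptotic periodicity, from a general criterion that also applies in higher dimensions. The criterion requires a transversality estimate and a bound on the growth of the number of itineraries that is robust under changes of parameter. Their interval result assumes that the $\phi_i$ are bi-Lipschitz, also discards connections, and does not include the bound $n$. I know of no other proof.

The bound $n$ is known for every parameter when $f$ is injective [5], and when its branches are increasing [6].

### What is new

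The contribution of this paper is the proof in Section 2. It handles all contraction constants at once and does not discard connections. It uses no finite-fibre theorem, no quasi-partition, no count of itineraries and no transversality estimate. Its tools are the contraction principle and the basic properties of outer measure.

- **Lemma 1** carries the main new idea, a two-step measure estimate showing that limit sets almost never contain a breakpoint. Its first step is a version, uniform in the parameter, of the known fact that the attractor of a single piecewise contraction is null [7, Theorem 5.1].
- **Lemma 2** is a form of the known principle that orbits staying away from the discontinuities are asymptotically periodic; see [7, Theorem 3.1] and [8]. We prove it directly.
- **Lemma 3** gives the bound $n$. The idea that each breakpoint accounts for at most one extra periodic orbit is in [1]. Here a connectedness argument replaces the combinatorics.

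The appendix recovers the sharper formulation stated in [3]. The proof of the Theorem does not use it.

## 2. The proof

We assume only that $\phi_1,\dots,\phi_n:[0,1]\to[0,1]$ are $\lambda$-Lipschitz, where $0<\lambda<1$.

Fix $x\in\Omega$. A *successor* of $y\in[0,1]$ is any point $\phi_i(y)$ such that $y\in[x_{i-1},x_i]$. Thus a breakpoint has at most two successors, and every other point has exactly one. A *path* is an infinite sequence $y_0,y_1,\dots$ in which each term is a successor of the preceding one.

Let $L(x)$ be the set of all subsequential limits of all paths. Call $x$ *good* if $L(x)$ contains none of the breakpoints $x_1,\dots,x_{n-1}$.

We have
$$L(x)\subset\bigcup_{i=1}^n\phi_i\bigl(L(x)\cap[x_{i-1},x_i]\bigr).\tag{1}$$
Indeed, suppose that $y_{t_\ell}\to z$ along a path. After passing to a subsequence, every step from $y_{t_\ell-1}$ to $y_{t_\ell}$ uses the same index $i$, and $y_{t_\ell-1}$ converges to some $z'$. Then $z'\in L(x)\cap[x_{i-1},x_i]$ and $z=\phi_i(z')$.

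Write $m$ for Lebesgue outer measure on $\mathbb R$, and $\mu$ for Lebesgue outer measure on $\mathbb R^{n-1}$. Cubes have sides parallel to the axes. We use three standard facts, valid for arbitrary sets $A\subset[0,1]$ and $B\subset\mathbb R^{n-1}$:

- $m(h(A))\le c\,m(A)$ if $h:[0,1]\to\mathbb R$ is $c$-Lipschitz;
- $\sum_{i=1}^n m(A\cap[a_{i-1},a_i])=m(A)$ for every $a\in\Omega$;
- $\mu(B)$ is the infimum of the total volumes of countable covers of $B$ by cubes.

**Lemma 1.** *Almost every $x\in\Omega$ is good.*

*Proof.* **Step 1.** Let $Q\subset\mathbb R^{n-1}$ be a cube of side $r$ that meets $\Omega$, and put
$$L_Q=\bigcup_{x\in Q\cap\Omega}L(x).$$
Pick $a\in Q\cap\Omega$. For every $x\in Q\cap\Omega$ we have $[x_{i-1},x_i]\subset[a_{i-1}-r,a_i+r]$. So (1) gives
$$L_Q\subset\bigcup_{i=1}^n\phi_i\bigl(L_Q\cap[a_{i-1}-r,a_i+r]\bigr),$$
and therefore
$$m(L_Q)\le\lambda\sum_{i=1}^n\Bigl(m\bigl(L_Q\cap[a_{i-1},a_i]\bigr)+2r\Bigr)=\lambda\,m(L_Q)+2n\lambda r.$$
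Since $m(L_Q)$ is finite,
$$m(L_Q)\le Cr,\qquad\text{where } C=\frac{2n\lambda}{1-\lambda}.\tag{2}$$

**Step 2.** Fix $k\ge1$ with $\theta:=C\lambda^k<1$. Applying (1) $k$ times shows that $L(x)\subset\bigcup_h h(L(x))$, where $h$ runs over the compositions $\phi_{i_k}\circ\dots\circ\phi_{i_1}$. Hence every parameter that is not good lies in one of the finitely many sets
$$B_{h,j}=\{x\in\Omega: x_j\in h(L(x))\},\qquad 1\le j\le n-1.$$
It suffices to show that each $B=B_{h,j}$ is null.

Let $Q$ be a cube of side $r$ that meets $B$. The $j$th coordinate of any point of $B\cap Q$ lies in $h(L_Q)$, and $m(h(L_Q))\le\lambda^kCr=\theta r$ by (2). Each of the other $n-2$ coordinates lies in an interval of length $r$. Thus
$$\mu(B\cap Q)\le\theta r^{n-1}=\theta\,\mu(Q).$$
Summing over a countable cover of $B$ by cubes and taking the infimum gives $\mu(B)\le\theta\,\mu(B)$. Since $\mu(B)$ is finite and $\theta<1$, we get $\mu(B)=0$. ∎

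The number of compositions $h$ never enters an estimate, because each $B_{h,j}$ is shown to be null on its own. This is why we need neither strong contraction nor a count of itineraries.

For the next two lemmas, fix a good $x$. Let $f:[0,1]\to[0,1]$ be any map that sends each point to one of its successors, and write $\omega=\omega_f$. Neighbourhoods are relative to $[0,1]$. Call $y$ *stable* if there is a periodic orbit $\gamma$ of $f$ such that $\omega(z)=\gamma$ for all $z$ in a neighbourhood of $y$.

**Lemma 2.** *Every path contains a stable point. In particular, $\omega(y)$ is a periodic orbit for every $y\in[0,1]$.*

*Proof.* Let $(y_t)$ be a path. No breakpoint is a subsequential limit of it. So, after dropping finitely many terms, there is $\delta>0$ such that none of the intervals
$$V_t=[y_t-\delta,y_t+\delta]\cap[0,1]$$
contains a breakpoint. On $V_t$ the map $f$ agrees with a single $\phi_i$, and $f(y_t)=y_{t+1}$. Hence $f(V_t)\subset V_{t+1}$, and $f^\ell$ is $\lambda^\ell$-Lipschitz on $V_t$ for all $\ell$ and $t$.

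Since the path is bounded, there are $s<t$ with $|y_t-y_s|\le(1-\lambda)\delta$. For $z\in V_s$,
$$|f^{t-s}(z)-y_s|\le|f^{t-s}(z)-y_t|+|y_t-y_s|\le\lambda\delta+(1-\lambda)\delta=\delta.$$
So $f^{t-s}$ is a contraction of $V_s$ into itself, and it has a fixed point $p\in V_s$. For every $z\in V_s$ we have $|f^\ell(z)-f^\ell(p)|\le\lambda^\ell|z-p|\to0$, so $\omega(z)$ is the periodic orbit of $p$. Thus $y_s$ is stable.

The second assertion follows because every orbit of $f$ is a path and $\omega(f(y))=\omega(y)$. ∎

**Lemma 3.** *The map $f$ has at most $n$ periodic orbits.*

*Proof.* Form a graph whose vertices are the periodic orbits of $f$. For each breakpoint $x_j$, draw an edge, possibly a loop, joining $\omega(\phi_j(x_j))$ to $\omega(\phi_{j+1}(x_j))$. There are $n-1$ edges, so it suffices to show that the graph is connected.

Let $u(y)$ be the component of the graph that contains $\omega(y)$. Every vertex is the $\omega$-limit set of its own points, so it suffices to show that $u$ is constant. We have $u(y)=u(f(y))$, and the edges make $u$ agree on the successors of each breakpoint. Hence
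$$u=u\circ\phi_i\quad\text{on the closed interval }[x_{i-1},x_i],\qquad 1\le i\le n.\tag{3}$$

Suppose that $u$ is locally constant at every successor of $y$. Any $z$ close enough to $y$ lies in some interval $[x_{i-1},x_i]$ that contains $y$. By (3) and the continuity of $\phi_i$, such $z$ satisfy
$$u(z)=u(\phi_i(z))=u(\phi_i(y))=u(y).$$
So $u$ is locally constant at $y$.

Consequently, a point at which $u$ is not locally constant has a successor with the same property, and so it starts a path of such points. This is impossible by Lemma 2, since $u$ is locally constant at stable points. Therefore $u$ is locally constant everywhere. As $[0,1]$ is connected, $u$ is constant. ∎

**Proof of the Theorem.** By Lemma 1 we may assume that $x$ is good. Extend $f$ to $[0,1]$ by $f(1)=\phi_n(1)$. The extended map sends each point to a successor. By Lemma 2 every $\omega$-limit set is a periodic orbit, so there is at least one periodic orbit. By Lemma 3 there are at most $n$. They all lie in $(0,1)$, because the $\phi_i$ take values there, so they are periodic orbits of the original map. ∎

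The proof allows either one-sided value of $f$ at each breakpoint. It therefore also covers the other endpoint conventions mentioned in [1].

## Appendix. The product form

The version of the Theorem in [3] says that the conclusion holds whenever all the breakpoints lie in one fixed set of full measure. This follows from Lemmas 2 and 3 together with the next proposition. Its proof is closer to earlier work than that of Lemma 1. It combines the localisation in the parameter from [1] with a bound on local branching, of the kind used in entropy estimates such as [6, Section 2].

**Proposition.** *There is a null set $N\subset[0,1]$ such that every $x\in\Omega$ with no coordinate in $N$ is good.*

*Proof.* For a nonempty word $w=(i_1,\dots,i_\ell)$, write $\phi_w=\phi_{i_\ell}\circ\dots\circ\phi_{i_1}$. Each $\phi_w$ has exactly one fixed point. Let $P$ be the countable set of these points. Fix $k$ with $2^{n-1}\lambda^k<1$.

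Let $a\in\Omega$ have no coordinate in $P$. Choose $r>0$ so small that the intervals $U_j=[a_j-r,a_j+r]$, $1\le j\le n-1$, are disjoint subsets of $(0,1)$ and satisfy $\phi_w(U_j)\cap U_j=\emptyset$ for all words $w$ of length $1,\dots,k$. Let $Q$ be the open cube with centre $a$ and side $2r$, and put $J_i=[a_{i-1}-r,a_i+r]$.

For $w=(i_1,\dots,i_k)$, let $D_w$ be the closed set of points $y_0\in[0,1]$ for which the sequence $y_t=\phi_{i_t}(y_{t-1})$ satisfies $y_{t-1}\in J_{i_t}$ for $1\le t\le k$. Given $y_0$, build such a word letter by letter. There are two choices for the next letter when the current point lies in some $U_j$, and one choice otherwise. Each sequence visits each $U_j$ at most once, so it meets at most $n-1$ binary choices. Hence $y_0$ lies in at most $2^{n-1}$ of the sets $D_w$.

By (1), $L_Q\subset\bigcup_w\phi_w(L_Q\cap D_w)$, where $w$ runs over the words of length $k$. Take a measurable $H\supset L_Q$ with $m(H)=m(L_Q)$. Then
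$$m(L_Q)\le\lambda^k\sum_w m(H\cap D_w)\le2^{n-1}\lambda^k\,m(L_Q),$$
so $L_Q$ is null.

Countably many such open cubes $Q_1,Q_2,\dots$ cover the parameters with no coordinate in $P$. Put $N=P\cup\bigcup_\ell L_{Q_\ell}$. If $x$ has no coordinate in $N$, then $x$ lies in some $Q_\ell$. So $L(x)\subset N$, and $x$ is good. ∎

The version in [3] for contractions $\phi_i:\mathbb R\to\mathbb R$ also follows. For each integer $M>\max_i|\phi_i(0)|/(1-\lambda)$, all the $\phi_i$ map $[-M,M]$ into itself. After rescaling, the Proposition gives a null set $N_M\subset[-M,M]$. Suppose the breakpoints avoid $\bigcup_M N_M$. The breakpoints, any given initial point and any finite family of periodic orbits lie in some $(-M,M)$, and Lemmas 2 and 3 apply on $[-M,M]$.
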